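\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{r,#2}}
\newcommand{\wA}{[w]_{A_\infty}}

\begin{document}

\title[A short proof of the sharp Reverse H\"older Inequality]{A short proof of the sharp Reverse H\"older Inequality on spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp weak Reverse H\"older Inequality of Hyt\"onen, P\'erez and Rela for $A_\infty$ weights on a space of homogeneous type. One lemma about arbitrary bounded functions shows that, after a truncation, the best constant $K$ in the inequality with exponent $1+\eps$ satisfies
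\begin{equation*}
K\le c+c\,\eps\,\wA K,
\end{equation*}
and the theorem follows. The dilation and the multiplicative constant are those of the original result, and the range of exponents is larger. The only tools are Vitali's covering lemma and Lebesgue's differentiation theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
The purpose of this note is to give a short proof of the sharp Reverse H\"older Inequality (RHI), according to which an $A_\infty$ weight $w$ gains integrability of order $1/\wA$. It is due to Hyt\"onen and P\'erez \cite{HP} in $\mathbb R^n$, and to Hyt\"onen, P\'erez and Rela \cite{HPR} in spaces of homogeneous type, where the ball on the right hand side has to be dilated.

The proof in \cite{HPR} first establishes the higher integrability of a local maximal function of $w$. This takes a Calder\'on--Zygmund decomposition of its level sets, together with a lemma that localizes the maximal function to each selected ball, so that the $A_\infty$ condition can be applied there. A second decomposition then transfers the estimate to $w$. Anderson, Hyt\"onen and Tapiola \cite{AHT} carry out the same two steps for a larger class of weights by means of adjacent dyadic systems, without tracking the structural constants. For metric spaces, Kinnunen, Kurki and Mudarra \cite{KKM} prove the qualitative statement by passing through an $L\log L$ estimate and an absolute continuity condition. See also \cite{PaR} for a refinement in $\mathbb R^n$, and the recent work \cite{Prats} for weak RHIs on closed subsets of $\mathbb R^n$.

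Here we select balls according to the averages of $w^{1+\eps}$ rather than those of $w$. These averages are controlled by the best constant in the very inequality that we are proving. As a result, the $A_\infty$ condition is needed only on the largest ball. There is no maximal function to localize, we do not need its higher integrability, and a single covering argument is enough.

The ingredients are known. The covering step is Stein's reverse weak type inequality \cite{Stein}, which is applied to $w$ itself in \cite{HP} and \cite{KKM}. Integrating such an inequality against a power of the level is familiar from proofs of Gehring's lemma \cite{Gehring,Iwaniec}. Estimating a best constant in terms of itself is the method of Journ\'e's proof of the John--Nirenberg theorem (\cite{Journe}, see \cite[Appendix A]{CP}). It is used with a similar regularization for Poincar\'e inequalities in \cite{PeR}, and in \cite[Appendix B]{BCF} to lower the exponent on the right hand side of an RHI. Our contribution is the observation that these devices together give the sharp RHI directly. We have not found it in the literature.

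We work in the setting of \cite{HPR}. Thus $(\mathcal S,d,\mu)$ is a space of homogeneous type. The quasimetric satisfies $d(x,y)\le\kappa(d(x,z)+d(z,y))$ with $\kappa\ge1$, and the balls $B(x,R)=\{y:d(x,y)<R\}$ satisfy $0<\mu(2B)\le 2^{D_\mu}\mu(B)<\infty$. Each ball comes with a center and a radius, and $\lambda B$ is its concentric dilate. Iteration gives
\begin{equation}\label{eq:doubling}
\mu(\lambda B)\le(2\lambda)^{D_\mu}\mu(B),\qquad\lambda\ge1.
\end{equation}
As in \cite{HPR}, balls are assumed to be open and Lebesgue's differentiation theorem is assumed to hold. For $f\ge0$ we write
\begin{equation*}
f(B)=\int_Bf\,d\mu,\qquad f_B=\fint_Bf\,d\mu=\frac{f(B)}{\mu(B)},\qquad Mf(x)=\sup_{B\ni x}f_B .
\end{equation*}
A weight is a locally integrable function $w\ge0$ that is not almost everywhere zero. Its Fujii--Wilson constant $\wA$ is the least number such that
\begin{equation}\label{eq:FW}
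\int_BM(w\chi_B)\,d\mu\le\wA\,w(B)\qquad\text{for all balls }B.
\end{equation}
We have $\wA\ge1$, because $M(w\chi_B)\ge w_B$ on $B$. The finiteness of this constant is the only property of $A_\infty$ weights that we use.

\subsection{Main result}

\begin{theorem}[Sharp weak Reverse H\"older Inequality]\label{thm:main}
Let $w$ be a weight with $\wA<\infty$, and let
\begin{equation*}
0<\eps\le\frac1{\tau\wA},\qquad\text{where }\tau=4\big(8\kappa(4\kappa^2+\kappa)\big)^{D_\mu}.
\end{equation*}
Then every ball $B$ satisfies
\begin{equation*}
\left(\fint_Bw^{1+\eps}\,d\mu\right)^{1/(1+\eps)}\le2(4\kappa)^{D_\mu}\fint_{2\kappa B}w\,d\mu .
\end{equation*}
\end{theorem}

This contains \cite[Theorem 1.1]{HPR}, which is the same inequality for $\eps=1/(\tau_{\kappa\mu}\wA)$ with
\begin{equation*}
\tau_{\kappa\mu}=6\big(32\kappa^2(4\kappa^2+\kappa)^2\big)^{D_\mu}>\tau .
\end{equation*}
In a metric space, for instance, $6\cdot800^{D_\mu}$ becomes $4\cdot40^{D_\mu}$. The precise open property of the $A_p$ classes and the mixed $A_p$--$A_\infty$ bound for $M$ are deduced from this inequality in \cite{HPR}, and we do not repeat those arguments.

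From now on $\eps>0$, $r=1+\eps$, and
\begin{equation*}
\av gB=\left(\fint_Bg^r\,d\mu\right)^{1/r}.
\end{equation*}
We will pass from the exponent $r$ to the exponent $1$ with the inequality
\begin{equation}\label{eq:calculus}
b^{-\eps}t^r\le t+\eps\int_b^\infty t^r\chi_{\{t>\lambda\}}\,\frac{d\lambda}{\lambda^r},\qquad t\ge0,\ b>0,
\end{equation}
which is clear for $t\le b$ and is an identity for $t>b$.

Section \ref{sec:classical} shows the idea for cubes in $\mathbb R^n$. Section \ref{sec:general} contains the proof of Theorem \ref{thm:main} and does not depend on Section \ref{sec:classical}.

\section{The proof in the Euclidean setting}\label{sec:classical}

In this section $\mu$ is Lebesgue measure on $\mathbb R^n$, and $M$ and $\wA$ are defined with cubes whose sides are parallel to the axes. The following lemma involves no weight. The function $G$ should be thought of as $M(g^r)^{1/r}$, so the lemma is a converse to Kolmogorov's inequality.

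\begin{lemma}\label{lem:cubes}
Let $Q$ be a cube and let $g,G\ge0$ be measurable functions on $Q$, with $g$ bounded. Suppose that $G\ge\av gP$ on $P$ for every cube $P\subset Q$. Then
\begin{equation*}
(1+2^n\eps)\av gQ\le g_Q+2^n\eps\,G_Q .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a=\av gQ>0$. For $\lambda\ge a$, let $P_j$ be the maximal dyadic subcubes of $Q$ with $\av g{P_j}>\lambda$. They cover almost all of $\{g>\lambda\}$ and lie in $\{G>\lambda\}$. Comparing each one with its parent, we get
\begin{equation*}
\int_{\{g>\lambda\}}g^r\,dx\le\sum_j2^n\lambda^r|P_j|\le2^n\lambda^r|\{G>\lambda\}| .
\end{equation*}
Now integrate \eqref{eq:calculus} over $Q$ with $t=g(x)$ and $b=a$. Since $G\ge a$,
\begin{equation*}
a|Q|\le g(Q)+2^n\eps\int_a^\infty|\{G>\lambda\}|\,d\lambda=g(Q)+2^n\eps\int_Q(G-a)\,dx.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[Sharp Reverse H\"older Inequality for cubes]\label{thm:cubes}
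Suppose that $2^n\eps(\wA-1)<1$. Then every cube $Q$ satisfies
\begin{equation*}
\av wQ\le\frac{w_Q}{1-2^n\eps(\wA-1)} .
\end{equation*}
\end{theorem}

\begin{proof}
Fix $N>0$, put $g=\min(w,N)$, and let $K\le N^2$ be the least constant such that $\av gP\le K(w_P+1/N)$ for all cubes $P$. Lemma \ref{lem:cubes} applies with $G=K(M(w\chi_Q)+1/N)$, and $G_Q\le K\wA(w_Q+1/N)$. As $Q$ is arbitrary, it follows that
\begin{equation*}
(1+2^n\eps)K\le1+2^n\eps\wA K .
\end{equation*}
Solve for $K$ and let $N\to\infty$.
\end{proof}

This range of exponents was obtained, with a different constant, by Parissis and Rela \cite{PaR}. Theorem \ref{thm:cubes} also contains \cite[Theorem 2.3]{HPR}. Indeed, if $\eps\le1/(2^{n+1}\wA-1)$, the denominator is at least $(1+\eps)/2\ge2^{\eps-1}$, and hence $\fint_Qw^r\,dx\le2^{1-\eps^2}w_Q^r\le2w_Q^r$.

\section{The proof in spaces of homogeneous type}\label{sec:general}

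We use the notation
\begin{equation*}
\widehat B=2\kappa B,\qquad\theta=4\kappa^2+\kappa,\qquad L=(4\kappa)^{D_\mu},\qquad C=(2\theta)^{D_\mu}.
\end{equation*}
Thus $\tau=4LC$, and \eqref{eq:doubling} gives $\mu(\widehat B)\le L\mu(B)$ and $\mu(\theta B)\le C\mu(B)$.

We need Vitali's covering lemma in its usual form \cite[Lemma 3.3]{SW}: \emph{any family of balls with bounded radii, all contained in a fixed ball, has a countable disjoint subfamily $\{P_i\}$ such that the balls $\theta P_i$ cover the union of the family.}

\begin{lemma}\label{lem:balls}
Let $B$ be a ball and let $g,G\ge0$ be measurable functions on $\widehat B$, with $g$ bounded. Suppose that $G\ge\av gP$ on $P$ for every ball $P$ with $\theta P\subset\widehat B$. Then
\begin{equation*}
L^{-\eps}\av gB\,\mu(B)\le\int_Bg\,d\mu+C\eps\int_{\widehat B}G\,d\mu .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a=\av gB>0$. Let $R$ be the radius of $B$, put $f=g^r\chi_B$, and fix $\lambda\ge La$. For $x\in B$ we have $B(x,R)\subset\widehat B$ and $B\subset B(x,2\kappa R)$. The second inclusion gives $\mu(B)\le L\mu(B(x,R))$, so
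\begin{equation*}
f_{B(x,R)}\le La^r\le\lambda^r .
\end{equation*}
By Lebesgue's theorem, for almost every $x\in B$ with $g(x)>\lambda$ there is a least integer $k\ge1$ such that the average of $f$ over $P_x=B(x,\theta^{-k}R)$ exceeds $\lambda^r$. Then $f_{\theta P_x}\le\lambda^r$. Moreover $\theta P_x\subset B(x,R)\subset\widehat B$, so $G\ge\av g{P_x}>\lambda$ on $P_x$. If $\{P_i\}$ is the subfamily of $\{P_x\}$ given by Vitali's lemma, then
\begin{equation*}
\int_{B\cap\{g>\lambda\}}g^r\,d\mu\le\sum_if(\theta P_i)\le C\lambda^r\sum_i\mu(P_i)\le C\lambda^r\mu(\{G>\lambda\}).
\end{equation*}
Integrating \eqref{eq:calculus} over $B$ with $t=g(x)$ and $b=La$, we conclude that
\begin{equation*}
L^{-\eps}a\,\mu(B)\le\int_Bg\,d\mu+C\eps\int_{La}^\infty\mu(\{G>\lambda\})\,d\lambda ,
\end{equation*}
and the last integral is at most $\int_{\widehat B}G\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
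Fix $N>0$, put $g=\min(w,N)$, and let
\begin{equation*}
K=\sup_P\frac{\av gP}{w_{\widehat P}+1/N}\le N^2,
\end{equation*}
where $P$ runs over all balls. Let $B$ be a ball. If $\theta P\subset\widehat B$, then $\widehat P\subset\widehat B$ because $\theta\ge2\kappa$, and so $w_{\widehat P}\le M(w\chi_{\widehat B})$ on $P$. Hence Lemma \ref{lem:balls} applies with $G=K(M(w\chi_{\widehat B})+1/N)$. Using $\mu(\widehat B)\le L\mu(B)$, condition \eqref{eq:FW} on $\widehat B$, and $\wA\ge1$, we obtain
\begin{equation*}
L^{-\eps}\av gB\le L\big(w_{\widehat B}+C\eps\,G_{\widehat B}\big)\le\big(L+LC\eps\wA K\big)\big(w_{\widehat B}+1/N\big).
\end{equation*}
By hypothesis $LC\eps\wA\le\frac14$, and in particular $L^{-\eps}\ge1-\eps\log L\ge\frac34$. Since $B$ is arbitrary,
\begin{equation*}
\tfrac34K\le L+\tfrac14K .
\end{equation*}
As $K$ is finite, this gives $K\le2L$. In other words,
\begin{equation*}
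\av{\min(w,N)}B\le2(4\kappa)^{D_\mu}\big(w_{2\kappa B}+1/N\big)
\end{equation*}
for every ball $B$, and the theorem follows by monotone convergence.
\end{proof}

\subsection{Weak $A_\infty$ weights}
The same proof covers the larger class studied in \cite{AHT}. Suppose that, for some $\sigma,A\ge1$,
\begin{equation*}
\int_BM(w\chi_B)\,d\mu\le A\,w(\sigma B)\qquad\text{for all balls }B.
\end{equation*}
The proof of Lemma \ref{lem:balls} is unchanged if $\theta$, $L$ and $C$ are replaced by $\sigma\theta$, $(4\kappa\sigma)^{D_\mu}$ and $(2\sigma\theta)^{D_\mu}$. Define $K$ with $w_{\sigma\widehat P}$ in place of $w_{\widehat P}$. Since $\sigma\widehat P\subset\sigma\theta P$, the function $G=K(M(w\chi_{\widehat B})+1/N)$ is still admissible. The computation above, with $\mu(\sigma\widehat B)\le(4\kappa\sigma)^{D_\mu}\mu(B)$, then gives
\begin{equation*}
\av wB\le2(4\kappa\sigma)^{D_\mu}\,w_{2\kappa\sigma B}\qquad\text{for }0<\eps\le\frac1{4(8\kappa\sigma^2\theta)^{D_\mu}A}.
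\end{equation*}

\end{document}
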